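# Every finite group has a pronormal maximal π-subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Revin and Vdovin proved that if a finite group $G$ has a Hall $\pi$-subgroup, then each normal subgroup of $G$ has a Hall $\pi$-subgroup that is pronormal in $G$. We extend this theorem to arbitrary finite groups. For every class $\mathfrak X$ closed under subgroups, quotients and extensions, every finite group has a pronormal $\mathfrak X$-projector. It can be chosen to meet every normal subgroup in a pronormal Hall $\mathfrak X$-subgroup whenever an evident necessary condition holds. The proof uses the classification of finite simple groups.

## 1. Introduction

All groups are finite, except for algebraic groups, which are written in boldface. A subgroup $H\le G$ is *pronormal* if $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$ for every $g\in G$.

A nonempty class $\mathfrak X$ is *complete* if it is closed under subgroups, quotients and extensions. Let $\pi$ be the set of primes $r$ with $C_r\in\mathfrak X$. Then $\mathfrak X$ consists of $\pi$-groups and contains all solvable $\pi$-groups. The main example is the class of all $\pi$-groups.

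A *Hall $\mathfrak X$-subgroup* is a Hall $\pi$-subgroup belonging to $\mathfrak X$. A subgroup is *$\mathfrak X$-maximal* if it is maximal among $\mathfrak X$-subgroups. A subgroup $H\le G$ is an *$\mathfrak X$-projector* if $HN/N$ is $\mathfrak X$-maximal in $G/N$ for every $N\trianglelefteq G$.

### Previous results

Hall subgroups of simple groups are pronormal (Vdovin–Revin [VR]). Building on this and on their Frattini argument [RV14], Revin and Vdovin [RV15] proved:

> If $G$ has a Hall $\pi$-subgroup and $A\trianglelefteq G$, then some Hall $\pi$-subgroup of $A$ is pronormal in $G$.

To my knowledge, this is the strongest general existence theorem of its kind. For the class of all solvable groups, Zenkov, Monakhov and Revin [ZMR] showed that every $A\trianglelefteq G$ has a maximal solvable subgroup $H$ with $G=AN_G(H)$. Guo and Revin [GR] settled Wielandt's questions on $\pi$-submaximal subgroups of minimal nonsolvable groups, including their pronormality.

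Other work has been in the negative direction. Nesterov [N] found Hall subgroups that are not pronormal in their normal closure, and pronormal Hall subgroups that are not strongly pronormal. Li and Revin [LR] and Zhang, Su and Revin [ZSR] found nonpronormal $\mathfrak X$-maximal subgroups of simple groups, disproving a conjecture of Guo and Revin.

### New results

**Theorem A.** *Let $\mathfrak X$ be a complete class and $G$ an arbitrary finite group. Then $G$ has an $\mathfrak X$-projector $H$ with the following properties.*

*(a) $H$ is pronormal in $G$.*

*(b) Let $A$ be any normal subgroup of $G$ having a Hall $\mathfrak X$-subgroup $U$ such that $|G:N_G(U)|$ is a $\pi'$-number. Then $H\cap A$ is a Hall $\mathfrak X$-subgroup of $A$ and is pronormal in $G$.*

The condition in (b) is necessary, since a pronormal $U\le A$ satisfies $G=AN_G(U)$. If $G$ has a Hall $\mathfrak X$-subgroup $H_0$, the condition holds for every $A$, with $U=H_0\cap A$. So Theorem A contains the theorem of [RV15]. It needs no hypothesis on $G$, applies to all complete classes, and provides one subgroup that works for all $A$ simultaneously.

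**Corollary B.**

1. *For every set of primes $\pi$, every finite group has a pronormal maximal $\pi$-subgroup.*
2. *If $A\trianglelefteq G$ and $G/A$ is a $\pi'$-group, then $G=AN_G(H)$ for some $\mathfrak X$-maximal subgroup $H$ of $A$.*
3. *If $C$ acts on $G$ and $(|C|,|G|)=1$, then $G$ has a $C$-invariant $\mathfrak X$-maximal subgroup.*

Parts 1 and 2 are immediate. For part 3, replace $\mathfrak X$ by the class of its $\pi(G)$-groups, apply part 2 to $G\rtimes C$, and use the Schur–Zassenhaus theorem.

Section 6 shows that two natural strengthenings of Theorem A are false. One of the examples answers a question in [RV15].

## 2. Reduction to simple groups

### 2.1. The statement for simple groups

Let $S$ be a simple group of Lie type over $\mathbb F_q$ in characteristic $p$, other than a Suzuki or Ree group. Write $S=\hat S/Z(\hat S)$, where $\hat S=\mathbf G^F$ and $\mathbf G$ is simple and simply connected.

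A *long $SL_2$* is a $\mathbf G$-conjugate of the group generated by the root subgroups for $\pm\alpha$, with $\alpha$ a long root. If $\mathbf L$ is an $F$-stable long $SL_2$, then $\mathbf L^F\cong SL_2(q)$ and its image in $S$ are called *fundamental subgroups*. For $p\ge5$ they are permuted by $\operatorname{Aut}S$.

For $p$ odd and a Sylow 2-subgroup $P$, let $\operatorname{Fun}(P)$ be the set of fundamental subgroups $L$ with $L\cap P\in\operatorname{Syl}_2(L)$. Aschbacher's theorem [GLS, 4.10.6] states:

$$\text{distinct members of }\operatorname{Fun}(P)\text{ commute elementwise.}\tag{1}$$

Call a nontrivial $r$-subgroup $A$ of a group, with $r\in\pi$, an *anchor* if $A\le O_r(U)$ for every $\pi$-subgroup $U$ containing $A$.

**Theorem C.** *Let $S$ be a nonabelian simple group that is not a $\pi'$-group. Then one of the following holds.*

**(I)** *$S$ has an anchor.*

**(II)** *There are $\ell\in\pi$ and $P\in\operatorname{Syl}_\ell(S)$, with $N_S(P)$ solvable, having this property: every $\pi$-subgroup of $S$ containing a Hall $\pi$-subgroup of $N_S(P)$ is pronormal in $S$, and its $S$-class is fixed by all $\pi'$-elements of $\operatorname{Aut}S$.*

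**(III)** *$2,3\in\pi$, and $S$ is of Lie type in characteristic $p\notin\pi$. Two distinct fundamental subgroups commute whenever some $\pi$-subgroup of $S$ contains a Sylow 2-normalizer of each.*

*Moreover, if $2,3\in\pi$ and $p\notin\pi$, then $PSL_2(p^f)$ satisfies (II) with $\ell=2$.*

Theorem C is proved in Sections 3 and 4. In this section we deduce Theorem A(a) from it.

### 2.2. Lifting lemmas

The first lemma collects standard facts; see [VR], [RV14] and [RV15]. The second adapts the lifting argument of [RV15].

**Lemma 1.**

(a) *Let $Z\le H\le N\le G$ and $N_G(Z)\le N$. If $Z$ is pronormal in $G$ and $H$ is pronormal in $N$, then $H$ is pronormal in $G$.*

(b) *Let $Y\trianglelefteq G$. If $HY/Y$ is pronormal in $G/Y$ and $H$ is pronormal in $N_G(HY)$, then $H$ is pronormal in $G$.*

(c) *Let $V\le Y\trianglelefteq G$. Then $V$ is pronormal in $G$ if and only if it is pronormal in $Y$ and $G=YN_G(V)$.*

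(d) *Let $Y\trianglelefteq G$ be a direct product of nonabelian simple groups. For one factor $S$ in each $G$-orbit, choose a pronormal subgroup $V_S$ of $S$ whose $S$-class is $N_G(S)$-invariant. In every other factor of the orbit, choose a $G$-conjugate of $V_S$. Then the product of the chosen subgroups is pronormal in $G$.*

**Lemma 2.** *Let $Y\trianglelefteq G$, and let $K/Y$ be a pronormal $\mathfrak X$-subgroup of $G/Y$. Let $V$ be an $\mathfrak X$-subgroup of $Y$ that is pronormal in $N_G(K)$, with $N_Y(V)/V$ a $\pi'$-group. Then $N_K(V)$ is $\pi$-separable. Each of its Hall $\pi$-subgroups $H$ is a pronormal $\mathfrak X$-subgroup of $G$ with $HY=K$ and $H\cap Y=V$.*

*Proof.* We have $K=YN_K(V)$, so the series $V\le N_Y(V)\le N_K(V)$ gives everything except pronormality. A Hall $\pi$-subgroup of a normal $\pi$-separable subgroup is pronormal. Hence $H$ is pronormal in $N_G(K)\cap N_G(V)$. Apply Lemma 1(a) in $N_G(K)$ with $Z=V$, and then Lemma 1(b). ∎

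**Lemma 3.** *Let $B$ be a minimal normal subgroup of $G$. If $H$ is $\mathfrak X$-maximal in $G$ and $HB/B$ is an $\mathfrak X$-projector of $G/B$, then $H$ is an $\mathfrak X$-projector of $G$.*

*Proof.* We need only consider $A\trianglelefteq G$ with $A\cap B=1$. Let $HA/A\le W/A\in\mathfrak X$. Maximality modulo $AB$ gives $W=HA(W\cap B)$. As $W\cap B$ embeds in $W/A$, we have $H(W\cap B)\in\mathfrak X$. So $W\cap B\le H$ and $W=HA$. ∎

**Lemma 4.** *Let $Y\trianglelefteq G$ be a direct product of simple groups satisfying (II), and let $K/Y$ be a pronormal $\mathfrak X$-maximal subgroup of $G/Y$. Then $G$ has a pronormal $\mathfrak X$-maximal subgroup $H$ with $HY=K$. It contains a Hall $\pi$-subgroup of a Sylow $\ell$-normalizer of each simple factor of $Y$.*

*Proof.* By maximality, $N_G(K)/K$ is a $\pi'$-group. Take one factor $S$ from each $N_G(K)$-orbit, with $P$ as in (II). Let $\Gamma_0\trianglelefteq\Gamma$ be the groups of automorphisms of $S$ induced by $N_K(S)$ and by $N_G(K)\cap N_G(S)$. Then $\Gamma_0/S$ is a solvable $\pi$-group and $\Gamma/\Gamma_0$ is a $\pi'$-group.

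Choose an $\mathfrak X$-maximal subgroup $U$ of $\Gamma_0$ containing a Hall $\pi$-subgroup of the solvable group $N_{\Gamma_0}(P)$. Put $V_S=U\cap S$. Frattini arguments with $P$ show that $\Gamma_0=SU$ and that $N_S(V_S)/V_S$ is a $\pi'$-group. The group $\Gamma$ is generated by $S$, $U$ and $\pi'$-elements. So by (II), $V_S$ is pronormal in $S$ and its class is $\Gamma$-invariant.

Form the product $V$ as in Lemma 1(d), applied in $N_G(K)$, and take $H$ from Lemma 2. It remains to show that $H$ is $\mathfrak X$-maximal.

Let $\operatorname{Aut}_H(S)$ be the group induced on $S$ by $N_H(S)$. Both it and $U$ are $\pi$-subgroups of $N_{\Gamma_0}(V_S)$ that contain $V_S$ and supplement $S$. They are therefore Hall subgroups of this $\pi$-separable group, and are conjugate in it. Thus $\operatorname{Aut}_H(S)$ is $\mathfrak X$-maximal in $\Gamma_0$ and meets $S$ in $V_S$. The same argument applies to every factor, using a conjugate of $U$.

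If $H\le H_1\in\mathfrak X$, then $H_1\le K$, so $\operatorname{Aut}_{H_1}(S)=\operatorname{Aut}_H(S)$ for every factor $S$. Hence $H_1\cap Y=V$ and $H_1=H$. ∎

### 2.3. Proof of Theorem A(a)

Use induction on $|G|$, and let $B$ be a minimal normal subgroup. By Lemma 3, it suffices to find a pronormal $\mathfrak X$-maximal subgroup of $G$ whose image in $G/B$ is an $\mathfrak X$-projector.

If $B$ is abelian or a $\pi'$-group, apply Lemma 2 to a pronormal projector of $G/B$, with $V=O_\pi(B)$. Otherwise Theorem C applies to the simple factors of $B$. In case (II), use Lemma 4.

**Case (I).** Fix a prime $r$ for which the factors have anchors that are $r$-groups. Let $\mathcal A$ be the $G$-invariant set of all such anchors in all the factors. For an $\mathfrak X$-subgroup $U$ of $G$, put
$$U^*=\langle A\in\mathcal A: A\le U\rangle.$$
This is a normal $r$-subgroup of $U$.

Let $Z=R^*\ne1$, where $R\in\operatorname{Syl}_r(B)$. By Sylow's theorem $|U^*|\le|Z|$, so $Z^g\le U$ implies $U^*=Z^g$. Thus every $\mathfrak X$-overgroup of $Z$ lies in $N=N_G(Z)$. Also, an $r$-subgroup contains at most one conjugate of $Z$, so $Z$ is pronormal in $G$ by Sylow's theorem. In particular $G=BN$.

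By induction, $N/Z$ has a pronormal projector $H/Z$. Then $H$ is $\mathfrak X$-maximal in $G$, and it is pronormal by Lemma 1(a). Its image in $G/B\cong N/(N\cap B)$ is a projector.

**Case (III).** For $P\in\operatorname{Syl}_2(B)$, let $\mathcal L=\operatorname{Fun}(P)$ be the union of the corresponding sets for the simple factors. Every pairwise commuting set of fundamental subgroups lies in a conjugate of $\mathcal L$. So by (1), $\mathcal L$ is such a set of largest size.

Let $N$ be the stabilizer of $\mathcal L$ in $G$ and let $Y=\langle\mathcal L\rangle\trianglelefteq N$. Since $N_G(P)\le N$, we have $G=BN$. The centre $Z(Y)$ is a 2-group, and $Y/Z(Y)$ is a direct product of copies of $PSL_2(q)$. These satisfy (II) with $\ell=2$, and their Sylow 2-normalizers are $\{2,3\}$-groups.

Apply induction to $N/Y$, and then Lemma 4 to $N/Z(Y)$. We obtain a pronormal $\mathfrak X$-maximal subgroup $H$ of $N$ that contains a Sylow 2-normalizer of every $L\in\mathcal L$. Its image in $N/Y$, and hence in $G/B$, is a projector.

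Suppose $H\le U\le G$ with $U\in\mathfrak X$. By (III), the fundamental subgroups having a Sylow 2-normalizer in $U$ commute pairwise. They include the members of $\mathcal L$, so they are exactly those members. Thus $U\le N$ and $U=H$.

Finally, let $Z\le H$ be a Sylow 2-subgroup of $Y$. If $Z$ and $Z^g$ lie in $P_1\in\operatorname{Syl}_2(B)$, then $\mathcal L=\operatorname{Fun}(P_1)=\mathcal L^g$ and $Z=P_1\cap Y=Z^g$. So $Z$ is pronormal in $G$ and $N_G(Z)\le N$. By Lemma 1(a), $H$ is pronormal in $G$. ∎

## 3. Tools for finding anchors

We use the following standard facts.

* The Baer–Suzuki theorem: $t\in O_r(U)$ if and only if $\langle t,t^u\rangle$ is an $r$-group for all $u\in U$.
* A noncentral anchor of a central extension of $S$ maps to an anchor of $S$.
* A representation of a $p'$-group in characteristic $p$ lifts to a complex representation with the same Brauer character.
* A finite $p'$-subgroup of $PGL_2(\overline{\mathbb F}_p)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Isomorphic ones are conjugate.
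* The nonabelian simple $3'$-groups are the Suzuki groups $Sz(2^n)$.

The *automizer* of a subgroup $Y$ is $N(Y)/C(Y)$.

**Lemma 5.** *Let $U$ be solvable. Suppose that, for all primes $s\ne r$, the automizer of every $s$-subgroup of $U$ is an $r'$-group. Then $U$ has a normal Sylow $r$-subgroup.*

*Proof.* For $s\ne r$, take $Y\in\operatorname{Syl}_s(O_{s',s}(U))$. Then $U=O_{s'}(U)N_U(Y)$ and $C_U(Y)\le O_{s',s}(U)$. So $U/O_{s'}(U)$ is an $r'$-group. Now intersect the groups $O_{s'}(U)$. ∎

**Lemma 6.** *Let $J\le GL_n(\mathbb C)$ be finite, and let $t\in J$ have exactly $e$ distinct eigenvalues.*

(a) *If $|J|$ is odd, $t$ has prime order $r$, and $e<r$, then $t\in O_r(J)$.*

(b) *If $3\nmid|J|$, $t$ has order $4$, and $e\le3$, then $t^2\in O_2(J)$.*

(c) *If $3\nmid|J|$, $t$ has prime order $r\ge5$, and $e\le3$, then $t\in O_r(J)$.*

*Proof.* Put $r=2$ in (b). First let $J$ be solvable, and reduce modulo a prime over $r$. Then $J/O_r(J)$ acts faithfully on the sum of the composition factors, and $(t-1)^e=0$ there.

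Hall–Higman's Theorem B [HH] concerns solvable linear groups in characteristic $r$ with $O_r=1$. In such a group, the minimal polynomial of an element of order $r$ has degree at least $r-1$, and has degree $r$ if the group has odd order. For $r=2$, an element of order 4 in a $3'$-group has minimal polynomial of degree 4. This proves all three statements for solvable $J$, and so proves (a).

Now let $R$ be the solvable radical of $J$, let $\bar J=J/R$, and let $\Sigma$ be the socle of $\bar J$. Then $\Sigma$ is a product of Suzuki groups and has trivial centralizer.

(b) If $t^2\in R$, apply the solvable case to $R\langle t\rangle$. Otherwise $\bar t^2$ fails to centralize some simple factor $L$ of $\Sigma$. The stabilizer of $L$ in $\langle\bar t\rangle$ induces inner automorphisms on $L$, since $|\operatorname{Out}L|$ is odd. Every cyclic 2-subgroup of $L$ is conjugate into $Sz(2)=5{:}4$, and so acts faithfully on a subgroup of order 5. The $\langle\bar t\rangle$-conjugates of this subgroup generate a 5-group $Y$ not centralized by $\bar t^2$. The preimage of $Y\langle\bar t\rangle$ contradicts the solvable case.

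(c) We may assume $t\notin R$. By the solvable case, $\bar t$ centralizes every 2-subgroup of $\bar J$ that it normalizes. Hence it normalizes each simple factor of $\Sigma$. It induces an inner automorphism on each, because non-inner automorphisms of prime order are conjugate to field automorphisms [GLS, 4.9.1]. So $\bar t\in\Sigma$.

If $\bar t$ has a nontrivial component in a factor $Sz(2^m)$, then $r\nmid2^m-1$, since otherwise $\bar t$ acts nontrivially on a Sylow 2-subgroup of that factor. Thus $r\mid 2^{2m}+1$, and the component generates a subgroup with automizer of order 4. Consequently $\bar t$ is conjugate to four distinct powers of itself in the product of these factors.

Put $D=O_r(J)$. The solvable case gives $[R,t]\le D$. Write the $r$-group $D\langle t\rangle$ in monomial form. Since $e<r$, the matrix $t$ is diagonal, so $[D,t,t]=1$. A nontrivial quadratic action on a chief factor in $D$ would force $J$ to involve $SL_2(r)$ [Go, 3.8.3], whose order is divisible by 3.

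Therefore $X=\langle t^J\rangle$ centralizes every $J$-chief factor in $R$, and $X/C_X(R)$ is nilpotent. The last term $E$ of the derived series of $X$ centralizes $R$. It is a perfect central extension of $\bar X$, a product of Suzuki groups, so $Z(E)$ is a 2-group.

Write $t=t_1t_2$, with $t_1\in E$ of order $r$ and $t_2\in R$. Then $t_1$ is $E$-conjugate to four distinct powers of itself. Choose an eigenspace of $t_2$ on which $t_1$ acts nontrivially. It is $E$-invariant, so $t_1$, and hence $t$, has at least four eigenvalues on it. This is a contradiction. ∎

The next lemma is a form of Blichfeldt's classical theorem on eigenvalues within $60^\circ$.

**Lemma 7.** *Let $x,y$ lie in a finite unitary group $J$, with operator norms $\|x-1\|\le1$ and $\|y-1\|\le1$. Then $y$ preserves the fixed space $W$ of $x$.*

*Proof.* Assume $yW\ne W$. Let $d(W_1,W_2)$ be the largest distance from a unit vector of $W_1$ to $W_2$. For distinct unit vectors $u,w$,
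$$\operatorname{dist}(u,\mathbb Cw)^2=\|u-w\|^2-|1-\langle u,w\rangle|^2<\|u-w\|^2.\tag{2}$$
Hence $d(yW,W)<1$.

Let $\delta$ be the least value of $d$ on pairs of distinct members of the $J$-orbit of $W$. Then $0<\delta<1$, and $\delta=d(W',W)$ for some $W'$ in the orbit. For a unit vector $w\in W'$,
$$\|xw-w\|\le\|x-1\|\operatorname{dist}(w,W)\le\delta.$$
By (2), $d(xW',W')<\delta$, so $xW'=W'$.

The orthogonal projection onto $W'$ therefore commutes with $x$, and maps $W$ into $W\cap W'$. Since $\delta<1$, it maps $W$ onto $W'$. Thus $W'=W$, a contradiction. ∎

**Lemma 8.** *Let $\mathbf L,\mathbf L'$ be long $SL_2$'s in a simple simply connected group $\mathbf G$ of characteristic $p$.*

(a) *If $p$ is odd and $z$ is the involution of $\mathbf L$, then $C_{\mathbf G}(z)=N_{\mathbf G}(\mathbf L)$. In particular, $z$ determines $\mathbf L$.*

(b) *Every finite $p'$-subgroup $J$ of $\langle\mathbf L,\mathbf L'\rangle$ has a faithful complex representation with the following property. Each element of $J\cap(\mathbf L\cup\mathbf L')$, of order $m$ say, has its eigenvalues in $\{1,\zeta,\zeta^{-1}\}$ for some primitive $m$-th root of unity $\zeta$.*

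(c) *Suppose $\mathbf L\ne\mathbf L'$. Let $t\in\mathbf L$ and $t'\in\mathbf L'$ have even orders at least $6$ and generate a finite $p'$-group. Then $t$ and $t'$ commute.*

*Proof.* Let $\mathbf L$ correspond to the long root $\alpha$. For roots $\beta\ne\pm\alpha$ we have $|\langle\beta,\alpha^\vee\rangle|\le1$.

(a) By Steinberg's theorem, the centralizer of $z=\alpha^\vee(-1)$ is connected. It is generated by the maximal torus, $\mathbf L$, and the root subgroups for roots orthogonal to $\alpha$. These root subgroups centralize $\mathbf L$.

(b) It suffices to find a module, faithful for $J$, on which $\mathbf L$ and $\mathbf L'$ have only the weights $0,\pm1$. For $G_2$ and $F_4$, use the irreducible module whose highest weight is the highest short root. For the other types except $E_8$, use the sum of the minuscule modules.

In type $E_8$, the centralizers of $\mathbf L$ and $\mathbf L'$ have dimension 133. As $2\cdot133>248$, some $c\ne1$ centralizes both. Its fixed space $\mathfrak c$ on $\mathfrak g=\operatorname{Lie}\mathbf G$ is a proper subalgebra containing $\operatorname{Lie}\mathbf L$ and $\operatorname{Lie}\mathbf L'$. So $\mathfrak g/\mathfrak c$ has the required weights.

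If $1\ne g\in J$, then $\mathfrak g=C_{\mathfrak g}(g)\oplus[\mathfrak g,g]$, and the first summand normalizes the second. Thus the subalgebra generated by $[\mathfrak g,g]$ is a nonzero ideal. Since $\mathfrak g$ is simple, $[\mathfrak g,g]\not\subseteq\mathfrak c$. So $J$ is faithful on $\mathfrak g/\mathfrak c$.

(c) Apply (b) to $J=\langle t,t'\rangle$ and make the representation unitary. After replacing $t,t'$ by suitable generators of $\langle t\rangle,\langle t'\rangle$, Lemma 7 applies. The involution $z\in\langle t\rangle$ acts as $1$ on the fixed space of $t$ and as $-1$ on its orthogonal complement. Hence $t'$ centralizes $z$ and normalizes $\mathbf L$. Similarly, $t$ normalizes $\mathbf L'$.

So $[t,t']$ lies in $I=J\cap\mathbf L\cap\mathbf L'\trianglelefteq J$. By (a), $I$ has odd order, and so it is cyclic. Suppose $I\ne1$. Then $\mathbf T=C_{\mathbf L}(I)$ is a one-dimensional torus, and all elements of $N_{\mathbf L}(I)\setminus\mathbf T$ have order 4. Thus $t\in\mathbf T$. Likewise $t'$ centralizes $I$. It therefore normalizes $\mathbf T$ without inverting it, and so centralizes $t$. ∎

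## 4. Proof of Theorem C

Put $\sigma=\pi\cap\pi(S)$. We treat the Tits group as sporadic.

### 4.1. Groups satisfying (II)

Let $V$ be a $\pi$-subgroup as in (II). By Lemma 1(a) and the Frattini argument, it is enough that $V$ be normalized by $N_S(P)$ and by the $\pi'$-elements of $N_{\operatorname{Aut}S}(P)$.

**Alternating and sporadic groups, $2\in\pi$.** Take $\ell=2$. Subgroups of odd index are pronormal in these groups by [KMR]; for the Tits group this follows from $N_S(P)=P$. All $\pi'$-automorphisms are inner, so (II) holds.

**Lie type in characteristic $p\in\pi$.** Take $\ell=p$, and write $N_S(P)=PC$ with $C$ a Cartan subgroup. By the Bruhat decomposition, $V_0=\langle P^V\rangle$ is generated by subgroups $P^n$ with $n$ in the monomial subgroup. So $C$ normalizes $V_0$, the group $V_0C$ is parabolic, and $V_0=O^{p'}(V_0C)$. The Frattini argument gives $V=V_0\,O_\pi(PC)$.

Thus $V$ is normalized by each element of $N_{\operatorname{Aut}S}(P)$ that normalizes $V_0C$. If $V_0C=PC$, we are done. Otherwise $V_0$ contains a rank one subgroup. Then $2\in\pi$, and also $3\in\pi$ if $S=D_4(q)$. So $\pi'$-automorphisms induce no diagram symmetry, and (II) holds.

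We will also use the following consequence of this argument:
$$\text{an odd order subgroup of }S\text{ containing }P\text{ lies in }PC.\tag{3}$$

**$PSL_2(q)$ with $2,3\in\pi$ and $p\notin\pi$.** Take $\ell=2$. Then $N_S(P)$ is $A_4$ or a dihedral 2-group of order at least 8, and it lies in $V$. The group $V$ is dihedral, $A_4$, $S_4$ or $A_5$.

At most two overgroups of $N_S(P)$ are isomorphic to $V$. Indeed, a dihedral overgroup is determined by its order. In $PGL_2(\overline{\mathbb F}_p)$, a given $D_8$ lies in $|D_{16}:D_8|=2$ copies of $S_4$, and a given $A_4$ lies in $|S_4:A_4|=2$ copies of $A_5$. Hence every odd order element of $N_{\operatorname{Aut}S}(P)$ normalizes $V$. This proves the last assertion of Theorem C.

### 4.2. Lie type with $2\in\pi$ and $p\notin\pi$

**Ree groups ${}^2G_2(q)$.** The Sylow 2-subgroup $P$ is elementary abelian of order 8, with $N_S(P)=2^3{:}7{:}3$. So $S$ involves no Suzuki group, and all $\pi$-subgroups are solvable. For $s\ge5$, the $s$-subgroups are cyclic and their automizers are $\{2,3\}$-groups.

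If $\sigma$ contains a prime $r\notin\{2,7\}$, a Sylow $r$-subgroup is an anchor by Lemma 5. If $\sigma=\{2\}$, then $P$ is an anchor.

Let $\sigma=\{2,7\}$, and let $V$ be a $\pi$-overgroup of $V_0=2^3{:}7$. Then $O_7(V)=1$, since otherwise $V$ would have a unique subgroup of order 7. As $V_0$ is irreducible on $P$, we get $O_2(V)=P$ and $V=V_0$. This group is normal in $N_{\operatorname{Aut}S}(P)$, so (II) holds.

For the other types we work in $\hat S$. Fix an $F$-stable long $SL_2$, denoted $\mathbf L$, with involution $z$.

**Case 1: $3\in\pi$ and $q\equiv\pm3\pmod8$.** We prove (III). The Sylow 2-normalizers of fundamental subgroups are copies of $SL_2(3)$, which is generated by elements of order 6. Suppose two of them, $D\le\mathbf L$ and $D'\le\mathbf L'\ne\mathbf L$, generate a $p'$-group. By Lemma 8(c) they commute.

Then $D'$ centralizes $z$ and so normalizes $\mathbf L$. An algebraic automorphism of $\mathbf L$ centralizing $D$ is trivial, so $[\mathbf L,D']=1$. In the same way, $\mathbf L$ now normalizes $\mathbf L'$ and centralizes $D'$. Hence $[\mathbf L,\mathbf L']=1$.

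**Case 2: $3\in\pi$ and $q\equiv\pm1\pmod8$.** Suppose (III) fails. Then there are distinct, noncommuting $\mathbf L,\mathbf L'$ and elements $t\in\mathbf L^F$, $t'\in\mathbf L'^F$ of order 8 that generate a $p'$-group. By Lemma 8(c), $t$ and $t'$ commute, so they lie in a common maximal torus.

This torus normalizes $\mathbf L$ and $\mathbf L'$ by Lemma 8(a). They therefore correspond to long roots $\alpha,\beta$ with $\langle\alpha,\beta^\vee\rangle=\pm1$. So $t'$ induces an automorphism of order 8 on $\mathbf L$.

Let $U$ be a $\pi$-overgroup of $A=\langle t,t'\rangle$. The image of $(U\cap\mathbf L)\langle t'\rangle$ in $PGL_2$ has an element of order 8, so it is cyclic or dihedral. Thus the elements of order 8 in $U\cap\mathbf L$ commute. Together with Lemma 8(c), this shows that $t$ commutes with all its $U$-conjugates. So $t\in O_2(U)$, and by symmetry $t'\in O_2(U)$. Hence $A$ is an anchor.

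**Case 3: $3\notin\pi$ and $q\equiv\pm1\pmod8$.** Take $t\in\mathbf L^F$ of order 8. For every $\pi$-overgroup $U$ of $\langle t\rangle$, the image of $U\cap\mathbf L$ in $PGL_2$ is cyclic or dihedral. As in Case 2, $\langle t\rangle$ is an anchor.

**Case 4: $3\notin\pi$ and some odd $r\in\pi$ divides $q^2-1$.** Take $t\in\mathbf L^F$ of order $r$. For $u$ in a $\pi$-overgroup of $\langle t\rangle$, Lemmas 8(b) and 6(c) show that $\langle t,t^u\rangle$ is an $r$-group. By Baer–Suzuki, $\langle t\rangle$ is an anchor.

**Case 5: $3\notin\pi$, $q\equiv\pm3\pmod 8$, and no odd prime in $\pi$ divides $q^2-1$.** We show that a Sylow 2-subgroup $Q\cong Q_8$ of $\mathbf L^F$ is an anchor.

Suppose not. Let $U$ be a $\pi$-overgroup of $Q$ of least order with $Q\not\le D=O_2(U)$. We have $U\cap\mathbf L=Q$. By Lemma 8(a) and (1):

* $C_U(z)$ normalizes $Q$;
* distinct conjugates of $Q$ intersect trivially;
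* distinct conjugates of $Q$ lying in a common 2-subgroup commute.

By Baer–Suzuki and minimality, $U=\langle Q,Q_1\rangle$ for a conjugate $Q_1$ of $Q$. Let $z_1$ be its involution. Lemmas 8(b) and 6(b) give $z,z_1\in D$. So $|Q\cap D|$ is 4 or 2.

*Suppose $|Q\cap D|=4$.* Write $Q\cap D=\langle a\rangle$ and $Q_1\cap D=\langle b\rangle$. The normal closures of $a$ and of $b$ in $D$ are abelian, so $c=[a,b]$ commutes with $a$ and $b$. Hence $[z,z_1]=c^4=[a^4,b]=1$. Thus $z_1$ normalizes $Q$ and $z$ normalizes $Q_1$, which gives
$$c^2=[a,z_1]=[z,b]\in Q\cap Q_1=1.$$
Now $a$ normalizes $Q_1$ and $b$ normalizes $Q$, so $c=1$.

Since $[Q,b]\le Q\cap D$ and $[Q_1,a]\le Q_1\cap D$, the group $\langle a,b\rangle\cong C_4\times C_4$ is normal in $U$. Its automorphism group and that of $Q_8$ are $\{2,3\}$-groups. So each odd order element of $U$ centralizes $z$ and $z_1$, and then centralizes $Q$ and $Q_1$. It follows that $U$ is nilpotent, a contradiction.

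*Suppose $Q\cap D=\langle z\rangle$.* We first show that $U$ is solvable. If $z$ and $z_1$ commute, put $\Delta=\Delta_1=1$. Otherwise $Q$ and $Q^{z_1}$ are distinct and commute, as do $Q_1$ and $Q_1^z$, and we put
$$\Delta=\{xx^{z_1}:x\in Q\},\qquad \Delta_1=\{xx^z:x\in Q_1\}.$$
These are quaternion groups centralizing $z$ and $z_1$. They lie in $D$, by the identity $xx^{z_1}=x^2[x,z_1]$ and its analogue for $Q_1$.

In either case let $W=\langle z,z_1,\Delta,\Delta_1\rangle\le D$. We have $[Q,C_D(z)]\le Q\cap D=\langle z\rangle$ and $[Q,z_1]\le\langle z\rangle\Delta$. So $Q$ normalizes $W$, and by symmetry $W\trianglelefteq U$.

The group $C_U(W)$ normalizes $Q$ and $Q_1$, and the kernel of its action on both is central in $U$. So $C_U(W)$ is solvable. As $W$ has at most six generators, every nonabelian composition factor of $U$ is a section of $GL_6(2)$, of order $2^{15}\cdot3^4\cdot5\cdot7^2\cdot31$. This order is not divisible by $2^{2n}+1$ for any $n\ge3$. So no Suzuki group occurs, and $U$ is solvable.

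The four-group $\bar Q=QD/D$ now acts faithfully on the Fitting subgroup $E$ of $U/D$, which has odd order. As $E$ is generated by the centralizers of the involutions of $\bar Q$, one such involution $v$ has $[C_E(v),\bar Q]\ne1$. Minimality gives $U/D=C_E(v)\bar Q$. Then $v$ is central in $U/D$, contrary to $O_2(U/D)=1$.

### 4.3. The remaining cases, with $2\notin\pi$

All $\pi$-subgroups now have odd order and are solvable. We prove (I) in each case. For groups of Lie type we assume $p\notin\pi$.

**Alternating groups.** Let $t$ be an $r$-cycle with $r\in\sigma$, and let $t'$ be another such that $J=\langle t,t'\rangle$ has odd order. If their supports are disjoint, they commute. If the supports coincide, $J$ is solvable of prime degree, so $J=\langle t\rangle$.

Otherwise $J$ is transitive on the union of the supports, whose size lies strictly between $r$ and $2r$. It is then primitive, and is 2-transitive by Jordan's theorem, contrary to odd order. So $\langle t\rangle$ is an anchor.

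**Classical groups.** Work in $SL_n^\varepsilon(q)$, $Sp_n(q)$ or $\Omega_n^\varepsilon(q)$, with natural module $M$. The multiset of eigenvalues of a semisimple element is invariant under $\lambda\mapsto\lambda^{\varepsilon q}$ in the linear and unitary cases. In the other cases it is invariant under $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$. For $s\in\sigma$, let $d(s)$ be the length of the orbit of a primitive $s$-th root of unity under these maps. It divides $s-1$.

For each $r\in\sigma$ there is a noncentral element $t$ of order $r$ with $\dim[M,t]=\max(d(r),2)$. If $d(r)=1$, take $\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)$. Otherwise take any element of order $r$ and a minimal nondegenerate invariant summand on which it acts nontrivially (an irreducible summand in the linear case). This summand has dimension $d(r)$. Let $t$ act as that element on the summand and trivially on its complement.

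If some $r\ge5$ in $\sigma$ has $d(r)<r-1$, then $t$ has fewer than $r$ eigenvalues. So $\langle t\rangle$ is an anchor by Lemma 6(a).

Otherwise take $r=\min\sigma$. A $\pi$-group $J=\langle t,t^u\rangle$ acts faithfully on $[M,J]$, which has dimension at most $2r-2$. Let $s\ne r$ be a prime dividing $|J|$. Then $s>r$ and $d(s)=s-1$, so elements of order $s$ have rational Brauer character values. Thus $s-1\le2r-2$, and by parity $r\nmid s-1$.

A faithful rational-valued character of $C_s\times C_s$ has degree at least $2(s-1)$. So the $s$-subgroups of $J$ are cyclic. By Lemma 5, $J$ is an $r$-group. Hence $\langle t\rangle$ is an anchor.

**Groups of small rank.** Let $s$ be odd and $Y$ an $s$-group with no elementary abelian subgroup of order $s^3$. Then no prime greater than $s$ divides $|\operatorname{Aut}Y|$ [Go, 5.4.15]. So if $S$ has $s$-rank at most 2 for every $s\in\sigma$, a Sylow subgroup for the prime $\max\sigma$ is an anchor by Lemma 5. By [GLS, 4.10.3], this covers ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$ and ${}^3D_4$.

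**Types $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$.** We use the following facts from [GLS, 4.10.2, 4.10.3]. Let $s\ne p$ be an odd prime dividing $|S|$, let $e$ be the order of $q$ modulo $s$, and let $m$ be the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order polynomial.

* A Sylow $s$-subgroup of $\hat S$ has a unique elementary abelian subgroup of rank $m$.
* It normalizes a maximal torus and meets it in a homocyclic group of rank $m$. It lies in that torus unless some $\Phi_{es^i}$ with $i\ge1$ divides the order polynomial.

*(i) Some $r\ge5$ in $\sigma$ divides $q^2-1$.* Argue as in Case 4 of §4.2, using Lemma 6(a).

*(ii) $3\in\sigma$.* Let $q\equiv\eta\pmod3$ with $\eta=\pm1$. Choose an $F$-stable maximal torus on whose cocharacter lattice $\Lambda$ the map $F$ acts as $\eta q\gamma$. Here $\gamma$ is trivial or the diagram symmetry of $E_6$. For a primitive cube root of unity $\omega$, put
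$$Z=\{y(\omega):y\in\Lambda^\gamma\}\le\hat S.$$
This group is elementary abelian of rank $m$, so it is normal in every 3-subgroup containing it.

Let $U\ge Z$ be a $\pi$-subgroup. In a group of odd order, an abelian normal subgroup of a Sylow 3-subgroup lies in $O_{3',3}$ [Go, 6.5.2]. So $Z\le O_3(U)$ will follow once we show that $Z$ centralizes $Y=O_{3'}(U)$.

The restrictions of the roots to $\Lambda^\gamma$ form a root system $\Psi$ with weight lattice $\operatorname{Hom}(\Lambda^\gamma,\mathbb Z)$. It is the original system if $\gamma=1$, and has type $F_4$ otherwise. Each member of $\Psi$ comes from one root or from two orthogonal roots.

Give long roots squared length 2. Nonzero weights then have squared length at least 1, while differences of roots have squared length at most 8. So the members of $\Psi$ are nonzero and pairwise distinct modulo 3. Consequently, if $Z_0$ has index 3 in $Z$, the root system of $\mathbf C=C_{\mathbf G}(Z_0)^\circ$ is empty or of type $A_1$ or $A_1^2$.

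In a connected reductive group, the component group of the centralizer of a semisimple element has exponent dividing the order of that element [MT, 14.20]. By iteration, $C_{\mathbf G}(Z_0)/\mathbf C$ is a 3-group. So $C_Y(Z_0)Z\le\mathbf C$. Its image modulo $Z(\mathbf C)$ is an odd order $p'$-subgroup of $PGL_2\times PGL_2$, and so is abelian. Thus $C_Y(Z_0)Z$ is nilpotent, and $Z$ centralizes $C_Y(Z_0)$. By coprime action, these subgroups generate $Y$. Hence $Z$ is an anchor.

*(iii) No prime in $\sigma$ divides $q^2-1$.* Let $r=\max\sigma$. By Lemma 5, it suffices to show that $r$ does not divide the order of the automizer of an $s$-subgroup $Y$, for $s\in\sigma\setminus\{r\}$. Here $r>s\ge5$, $e\ge3$ and $m\le4$.

If $Y$ lies in a maximal torus, its automizer is a section of the Weyl group. This leaves only $(r,s)=(7,5)$, and $7\nmid|GL_4(5)|$.

Since $e\mid s-1$, the order formulas leave one other possibility: $S=E_8(q)$, $s=5$ and $e=4$. A Sylow 5-subgroup is then $P_0\langle x\rangle$. Here $P_0$ has index 5 and is the 5-part of a torus of order $(q^2+1)^4$, and $x$ induces a Weyl group element of order 5.

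The element of order 4 twisting this torus has two mutually dual eigenlattices of rank 4 in $\Lambda\otimes\mathbb Z_5$, and $P_0$ is a quotient of one of them. By duality, $x$ acts nontrivially on each. So each has rank one over the discrete valuation ring $\mathbb Z_5[\zeta_5]$, and every $x$-invariant subgroup of $P_0$ is a cyclic module. A subgroup of $P_0\langle x\rangle$ not contained in $P_0$ therefore has two generators. As $r\nmid|GL_2(5)|$, we are done.

**Sporadic groups.** We may assume that the $s$-rank is at least 3 for some $s\in\sigma$, and we take the least such $s$. By [GLS, Table 5.6.1], either $(S,s)=(O'N,3)$, or $S$ is one of the groups outside parentheses in the table below. The lists for $s=7,5,3$ are nested, so $s=\min\sigma$.

Call a section of $S$ *rigid* if each of its $\pi$-subgroups of index prime to $s$ is an $s$-group. Rigidity is preserved by extensions. Groups of prime order at most $s$ are rigid. By (3), so are the following groups in characteristic $s$, whose Cartan subgroups involve only primes less than $s$:

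* for $s=3$: $A_6=L_2(9)$, $L_3(3)$, $U_4(3)$, $PSp_4(3)$, $\Omega_7(3)$, $P\Omega_8^\pm(3)$;
* for $s=5$: $A_5=L_2(5)$, $L_3(5)$, $G_2(5)$;
* for $s=7$: $L_2(7)$.

The table lists all other composition factors of maximal subgroups of $X$ of index prime to $s$. It is read from the lists of maximal subgroups in [At], [W] and [DLP]. Groups in parentheses are auxiliary.

| $s$ | $X$ | Other composition factors |
|---|---|---|
| 3 | $J_3$, $Fi_{22}$, $Fi_{23}$, $Th$, ($A_5$, $M_{11}$, $M_{12}$, $U_6(2)$) | none |
| 3 | $McL$, $HN$, ($U_5(2)$) | $A_5$ |
| 3 | $Suz$, $Co_3$ | $M_{11}$ |
| 3 | $Co_1$ | $M_{12}$ |
| 3 | $Co_2$ | $A_5$, $U_6(2)$, $McL$ |
| 3 | $Ly$ | $A_5$, $M_{11}$, $McL$ |
| 3 | $Fi_{24}'$ | $A_5$, $U_5(2)$ |
| 3 | $\mathbb B$ | $Fi_{23}$ |
| 3 | $\mathbb M$ | $M_{11}$, $Suz$ |
| 5 | $Co_1$, $HN$, ($A_6$, $J_2$) | none |
| 5 | $Ly$ | $A_6$ |
| 5 | $\mathbb B$ | $HN$ |
| 5 | $\mathbb M$ | $J_2$ |
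| 7 | ($A_7$) | none |
| 7 | $\mathbb M$ | $A_7$ |

A $\pi$-subgroup of $X$ has odd order, so it lies in a maximal subgroup. Reading downwards, every $X$ in the table is therefore rigid. Thus a Sylow $s$-subgroup of $S$ is a maximal $\pi$-subgroup, and so is an anchor.

In $O'N$, the maximal overgroups of a Sylow 3-subgroup $P$ are $N_S(P)$ and rigid groups of shape $(3^2{:}4\times A_6).2$. So $P$ is normal in every $\pi$-overgroup, and is an anchor.

This completes the proof of Theorem C, and hence of Theorem A(a). ∎

## 5. Proof of Theorem A(b)

Let $k$ be the number of classes of Hall $\pi$-subgroups of a nonabelian simple group $S$. We use these results of Revin and Vdovin [RV10].

* We have $k\in\{0,1,2,3,4,9\}$. If $k\ge2$ then $2\in\pi$, and if $k\ge3$ then $3\in\pi$.
* If $k=9$, then $S=PSp_{2n}(q)$ in characteristic $p\notin\pi$. In this case every Hall $\pi$-subgroup of $Sp_{2n}(q)$ is conjugate into $SL_2(q)\wr S_n$.

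Call a chief factor of $G$ *good* if it has a $G$-invariant conjugacy class of Hall $\mathfrak X$-subgroups. Abelian chief factors are good. The orbit counting in the next proof is modelled on [RV14].

**Lemma 9.** *If $A$ satisfies the condition in Theorem A(b), then every chief factor of $G$ below $A$ is good.*

*Proof.* The condition passes to quotients. So it suffices to treat a nonabelian minimal normal subgroup contained in $A$. Let $S$ be one of its simple factors, and let $\Omega$ be the set of classes of Hall $\mathfrak X$-subgroups of $S$. It is nonempty, and we need a fixed point of $N_G(S)$ on it.

For $\ell\in\pi$, a Sylow $\ell$-subgroup of $N_G(S)$ normalizes some conjugate $U^g$. It therefore fixes the class of $U^g\cap S$ in $\Omega$.

Suppose $|\Omega|\le4$ and $N_G(S)$ has no fixed point. Then all orbit lengths are divisible by one prime $\ell\le|\Omega|$. This prime lies in $\pi$, contrary to the previous paragraph.

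If $|\Omega|>4$, then $k=9$. The group $\operatorname{Out}S$ is abelian, and its odd part is represented by field automorphisms. It suffices to show that a field automorphism $\varphi$ of odd order fixes every class, since a Sylow 2-subgroup of $N_G(S)$ has a fixed point.

Choose $\varphi$ to normalize each factor $SL_2(q)$ of $SL_2(q)\wr S_n$ and to centralize $S_n$. Hall $\pi$-subgroups of $SL_2(q)$ of a given isomorphism type form at most two classes, so $\varphi$ fixes each class.

Let $V$ be a Hall $\pi$-subgroup of the wreath product. After conjugation by the base group, $V^\varphi$ has the same intersection with the base group as $V$, and the same image in $S_n$. Both are then Hall subgroups of one $\pi$-separable group, namely the normalizer of that intersection in the preimage of that image. So they are conjugate. ∎

By the Jordan–Hölder theorem, $G$ has a largest normal subgroup below which all chief factors are good. In view of Lemma 9, it suffices to prove the following.

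> If all chief factors of $G$ below $A_0\trianglelefteq G$ are good, then $G$ has a pronormal $\mathfrak X$-projector $H$ such that, for every $A\trianglelefteq G$ with $A\le A_0$, the group $H\cap A$ is a Hall $\pi$-subgroup of $A$ and is pronormal in $G$.

Use induction on $|A_0|$. The case $A_0=1$ is Theorem A(a). Otherwise take a minimal normal subgroup $B\le A_0$, and let $K/B$ be the projector given by induction for $G/B$ and $A_0/B$.

Let $V$ be a Hall $\mathfrak X$-subgroup of $B$ whose class is $G$-invariant. Hall subgroups of simple groups are pronormal [VR], so $V$ is pronormal in $B$. By Lemma 1(c), it is pronormal in $G$. Take $H$ from Lemma 2. It is $\mathfrak X$-maximal, because $K/B$ is $\mathfrak X$-maximal and $V$ is a Hall $\pi$-subgroup of $B$. By Lemma 3, it is a projector.

Suppose $B\le A\le A_0$. Then $(H\cap A)B=K\cap A$, so $H\cap A$ is a Hall $\pi$-subgroup of both $A$ and $N_{K\cap A}(V)$. Lemma 2, applied to $K\cap A$, shows that it is pronormal in $G$.

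Suppose instead that $A\le A_0$ and $A\cap B=1$. By the previous case, $H\cap AB$ is a Hall $\pi$-subgroup of $AB$. So $H\cap A$ is a Hall $\pi$-subgroup of $A$, and its image in $G/B$ is the pronormal subgroup $(K\cap AB)/B$. Since $A$ embeds in $G/B$, the group $H\cap A$ is pronormal in $G$. This completes the proof of Theorem A. ∎

## 6. Two limits of the theorem

In both examples $\pi=\{2,3\}$ and $\mathfrak X$ is the class of all $\pi$-groups.

**One cannot require $H\cap A$ to be pronormal for every normal subgroup $A$.** Let $B=PSL_2(7)^5$, and let $d$ be an involution in $PGL_2(7)\setminus PSL_2(7)$. Let $c$ and $\tau$ be a 5-cycle and a reflection in the dihedral group $D_{10}\le S_5$. Put
$$G=B\langle c,\ \tau(d,d,d,d,d)\rangle\le PGL_2(7)\wr D_{10}.$$

Let $H$ be any maximal $\pi$-subgroup of $G$. Since $|HB/B|\le2$, some simple factor $S$ has $N_H(S)=H\cap B$. The projection of $H\cap B$ to $S$ lies in a subgroup $X\cong S_4$. The $H$-conjugates of $X$ generate a $\pi$-group, so $H\cap S=X$.

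But $N_G(S)$ induces $PGL_2(7)$ on $S$, which interchanges the two classes of subgroups $S_4$. Hence $G\ne BN_G(H\cap B)$, and $H\cap B$ is not pronormal in $G$.

**Pronormality cannot be replaced by strong pronormality.** A subgroup $H$ is *strongly pronormal* if, for all $K\le H$ and $g\in G$, the group $K^g$ is conjugate into $H$ within $\langle H,K^g\rangle$. Remark 2 of [RV15] asks whether every group with a Hall $\pi$-subgroup has a strongly pronormal one. The answer is no.

The Hall $\{2,3\}$-subgroups of $G=GL_5(2)$ are the parabolic subgroups with block sizes $(2,1,2)$, $(2,2,1)$ and $(1,2,2)$. By duality, it suffices to treat a subgroup $H$ of one of the first two types. Merge its consecutive blocks of sizes $2,1$ to obtain a parabolic subgroup $M>H$.

Let $X$ be a point stabilizer in the Levi factor $GL_3(2)$ of $M$, acting trivially on the complementary 2-space. Then $X$ preserves a flag with dimensions $2,3$ and a flag with dimensions $2,4$. So $X$ is $G$-conjugate into $H$.

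In the quotient $GL_3(2)$ of $M$, the groups $X$ and $H$ map onto a point stabilizer and a plane stabilizer. These have the same order and are not conjugate. Thus $X$ is not conjugate into $H$ within $\langle H,X\rangle\le M$.
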